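\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\card}{card}
\def\C{\mathbb C}
\def\P{\mathbb P}
\def\O{\mathcal O}
\def\H{\mathfrak H}

\begin{document}

\title{Entire curves in Hilbert modular varieties and the Schwarz lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Rousseau and Touzet that, in each dimension, all but finitely many Hilbert modular varieties satisfy the strong Green-Griffiths-Lang conjecture. The Schwarz lemma in one variable replaces resolution of singularities and curvature estimates. The proof is effective and uniform in the dimension: it applies to every totally real field of root discriminant at least $10^{26}$. We also recover their boundedness theorem and their Second Main Theorem.
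\end{abstract}

\maketitle

\section{Introduction}
We begin with the conjecture which motivates this paper.

\begin{conjecture}[Strong Green-Griffiths-Lang conjecture]
On a complex projective variety of general type, the union of the non-constant entire curves is not Zariski dense.
\end{conjecture}

Let $K$ be a totally real field of degree $n\geq2$, with ring of integers $\O$ and discriminant $d_K$. Through the real embeddings $x\mapsto x_j$ of $K$, the group $\Gamma=SL_2(\O)$ acts on the product $\H^n$ of $n$ upper half-planes. Adding the cusps to $\H^n/\Gamma$ gives a projective variety $Y_K$. A \emph{Hilbert modular variety} is a projective resolution $\pi:X\to Y_K$.

For covers of sufficiently high level, hyperbolicity modulo the boundary goes back to Nadel \cite{Na}; see \cite{BT,Me} for torsion level structures. Without level structure, Tsuyumine \cite{Tsu} showed that $X$ is of general type for almost all $K$, and Rousseau and Touzet \cite{RT} proved the conjecture with finitely many possible exceptions in each dimension. Cadorel, Rousseau and Taji \cite{CRT} gave a second proof, using orbifold metrics and differentials. A proof for all surfaces of general type has recently been announced in \cite{GHX}.

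Our aim is to give a simple proof of the following effective statement.

\begin{thma}
Assume that $d_K\geq 10^{26n}$. Then there is a non-zero Hilbert cusp form whose zero locus $Z\subsetneq Y_K$ contains every non-constant entire curve $f:\C\to Y_K$.
\end{thma}

A non-constant entire curve in $X$ then lies in $\pi^{-1}(Z)$ or in the exceptional locus of $\pi$. By Hermite's theorem there are only finitely many number fields of bounded discriminant, so we obtain

\begin{corollary}[{\cite[Theorem C]{RT}}]
Fix $n\geq2$. For all but finitely many $K$ of degree $n$, the non-constant entire curves in $X$ lie in one proper algebraic subset.
\end{corollary}

As in \cite{RT,CRT}, a dimension count provides a modular form vanishing to high order at the cusps and elliptic points. In those papers a metric or a differential is then extended over a resolution of $Y_K$, and the count relies on Tsuyumine's estimate, Prestel's formula for the number of elliptic points and the Brauer-Siegel theorem.

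Here we work on the source $\C$. A cusp form $F$ of weight $2k$ defines the symmetric differential $F\cdot(dz_1\cdots dz_n)^k$, as in \cite{CRT}. We choose $F$ so that the pull-back of this differential is an entire function vanishing at every point where $f$ fails to lift to $\H^n$. The Schwarz lemma then shows that this function is small at the centre of any large disc on which it has no zero, and this forces it to vanish identically. No resolution and no curvature computation is needed. Besides basic facts on Hilbert modular forms \cite{Fr,vdG} and textbook algebraic number theory, the count uses only the asymptotic dimension \eqref{dim} of the full space of cusp forms and the upper bound \eqref{res} for the residue of $\zeta_K$.

The last section is not needed for Theorem A. In it we derive the other two theorems of \cite{RT} from the same product $dz_1\cdots dz_n$.

\begin{thmb}[{\cite[Theorems A and B]{RT}}]
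Let $X\to Y_K$ be a projective toroidal resolution with reduced exceptional divisor $E$.
\begin{enumerate}
\item If $C$ is a smooth projective curve, $S\subset C$ is finite and $f:C\to X$ is non-constant with $f^{-1}(E)\subset S$, then
$$\deg f^*(K_X+E)\leq n\,(2g(C)-2+\card S).$$
\item Assume, as one may after subdividing the fans, that $E$ has simple normal crossings. If $f:\C\to X$ is non-constant and $f(\C)\not\subset E$, then, for $r$ outside a set of finite measure,
$$T_f(r,K_X+E)\leq nN_1(r,f^*E)+O(\log^+T_f(r)+1).$$
\end{enumerate}
\end{thmb}

Here $T_f(r,L)$ is the Nevanlinna order function of a line bundle $L$, $T_f(r)$ is that of a fixed ample one, and $N_1$ is the counting function truncated at $1$.

\section{Monodromy of curves}
Let $B$ be $\C$ or a compact Riemann surface, and let $f:B\to Y_K$ be holomorphic and non-constant. The cusps and elliptic points form a finite subset of $Y_K$, so their preimage $P\subset B$ is closed and discrete. On $B\setminus P$, the map $f$ has a multivalued lift $z=(z_1,\dots,z_n)$ to $\H^n$, with monodromy in $\Gamma/\{\pm1\}$.

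The first lemma condenses the arguments of \cite[\S3]{RT}.

\begin{lemma}\label{leaf}
None of the functions $z_j$ is constant.
\end{lemma}

\begin{proof}
Suppose that $z_1$ is constant, and let $\Lambda\subset\Gamma$ be the preimage of the monodromy group. The first embedding injects $\Lambda$ into a conjugate of $SO(2)$. Hence $\Lambda$ is commutative and its only elements of trace $\pm2$ are $\pm1$. So, in a suitable M\"obius coordinate $w$ on the $j$-th factor, $\Lambda$ acts by rotations of the unit disc or by dilations of $\H$. Accordingly $|w|$ or $\arg w$ is a single-valued bounded subharmonic function on $B\setminus P$. It extends subharmonically to $B$ and is therefore constant. Thus every $z_j$ is constant, a contradiction.
\end{proof}

Call $\gamma\in\Gamma$ \emph{parabolic} if $\gamma\neq\pm1$ and its trace is $\pm2$, and \emph{elliptic} if all conjugates of its trace lie in $(-2,2)$. Near a point of $P$ we use a coordinate $t$ ranging over the unit disc $\Delta$, with $P\cap\Delta=\{0\}$. The next argument is Borel's (see \cite[\S4]{Sch}).

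\begin{lemma}\label{mon}
The monodromy $\gamma$ around a point of $P$ is $\pm1$, parabolic or elliptic. If $\gamma=\pm1$, then $z$ extends to a holomorphic map $\Delta\to\H^n$.
\end{lemma}

\begin{proof}
Put $t=e^{2\pi i\tau}$, so that $z_j:\H\to\H$ satisfies $z_j(\tau+1)=\gamma_jz_j(\tau)$. By the Schwarz lemma, $\gamma_j$ moves $z_j(\tau)$ by at most the hyperbolic distance from $\tau$ to $\tau+1$, which tends to $0$ as $\im\tau\to\infty$. So no $\gamma_j$ is hyperbolic: all conjugates of the trace lie in $[-2,2]$. If one of them is $\pm2$, they all are. If $\gamma=\pm1$, then $z$ is single-valued with values in $\H^n\simeq\Delta^n$, and we apply Riemann's extension theorem and the maximum principle.
\end{proof}

\section{An approach through the Schwarz lemma}
In this section we prove Theorem A. Let $S_{2k}$ be the space of cusp forms of parallel weight $2k$ for $\Gamma$. For $F\in S_{2k}$, the symmetric differential $\eta=F\cdot(dz_1\cdots dz_n)^k$ is $\Gamma$-invariant, and
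$$A:=\sup_{\H^n}|F(z)|\,(\im z_1\cdots\im z_n)^k<\infty.$$
For a non-constant $f:\C\to Y_K$ we write $f^*\eta=\Phi(t)\,dt^{nk}$, that is
$$\Phi(t)=F(z(t))\,\big(z_1'(t)\cdots z_n'(t)\big)^k.$$
This function is single-valued and holomorphic on $\C\setminus P$. It does not depend on the lift $z$, so we are free to conjugate a local monodromy in $\Gamma$. We now impose linear conditions on $F$, independent of $f$, which make $\Phi$ vanish wherever the monodromy is non-trivial.

\subsection{The case of parabolic monodromy}
The group $\Gamma$ has $h$ orbits in $\P^1(K)$, where $h$ is the class number. Fix a representative of each. A suitable change of coordinates in $SL_2(K)$ sends it to $\infty$ and turns its stabilizer into the group of maps $z\mapsto\varepsilon^2z+\mu$, with $\varepsilon\in\O^\times$ and $\mu$ in a fractional ideal $M$. In these coordinates $\eta=G\cdot(dz_1\cdots dz_n)^k$, with
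$$G(z)=\sum_\xi c(\xi)\,e^{2\pi i(\xi_1z_1+\dots+\xi_nz_n)},\qquad c(\varepsilon^2\xi)=c(\xi).$$
Here $\xi$ runs over the totally positive elements of the dual lattice $(M\mathfrak d)^{-1}$, where $\mathfrak d$ is the different, and the series converges absolutely on $\H^n$ \cite[Ch.~I]{vdG}. Writing $\Nm$ for the absolute norm, we require at each cusp that
\begin{equation}\label{par}
c(\xi)=0\quad\text{whenever}\quad\Nm(\xi)\Nm(M)\leq k^n.
\end{equation}

\begin{lemma}\label{cusp}
Under \eqref{par}, $\Phi$ tends to $0$ at every point with parabolic monodromy.
\end{lemma}

\begin{proof}
After conjugation, the monodromy fixes one of our representatives and is a translation by some $\mu\in M\setminus\{0\}$. The function $q_j=\exp(2\pi iz_j/|\mu_j|)$ is single-valued on $\Delta\setminus\{0\}$ and bounded by $1$, so it extends to $\Delta$. Its order at $0$ is its winding number $\mu_j/|\mu_j|$. Hence $\mu_j>0$ and $q_j$ has a simple zero. It follows that $z_j'=O(1/|t|)$ and, by the Schwarz lemma, $|q_j|\leq|t|$.

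If $c(\xi)\neq0$, the inequality of arithmetic and geometric means gives
$$\Tr(\xi\mu)\geq n\Nm(\xi\mu)^{1/n}\geq n\big(\Nm(\xi)\Nm(M)\big)^{1/n}>nk.$$
Therefore $|G(z(t))|\leq\sum|c(\xi)|\,|t|^{\Tr(\xi\mu)}=o(|t|^{nk})$, and $\Phi(t)=o(1)$.
\end{proof}

\subsection{The case of elliptic monodromy}
Fix a representative $\gamma$ of each elliptic conjugacy class of $\Gamma$. Let $p\in\H^n$ be its fixed point and put $w_j=(z_j-p_j)/(z_j-\overline{p_j})$. Then $\gamma$ acts on $\Delta^n$ by $w_j\mapsto e^{2\pi ia_j}w_j$ with $0<a_j<1$, and
$$\eta=G\cdot(dw_1\cdots dw_n)^k,\qquad G(w)=\sum_{\alpha\in\mathbb N^n}c(\alpha)\,w^\alpha.$$
We require for each class that
\begin{equation}\label{ell}
c(\alpha)=0\quad\text{whenever}\quad a\cdot\alpha:=a_1\alpha_1+\dots+a_n\alpha_n\leq nk.
\end{equation}

\begin{lemma}\label{elliptic}
Under \eqref{ell}, $\Phi$ tends to $0$ at every point with elliptic monodromy.
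\end{lemma}

\begin{proof}
After conjugation, the monodromy is one of our representatives. The function $t^{-a_j}w_j(t)$ is single-valued and bounded by $|t|^{-a_j}$. As $a_j<1$, it extends holomorphically to $\Delta$, and it is bounded by $1$ by the maximum principle. So $w_j'=O(1/|t|)$ and $|w_j|\leq|t|^{a_j}$. Therefore $|G(w(t))|\leq\sum|c(\alpha)|\,|t|^{a\cdot\alpha}=o(|t|^{nk})$, and $\Phi(t)=o(1)$.
\end{proof}

\subsection{Degeneracy of entire curves}
The choice of the point $t_0$ below is borrowed from the classical proofs of Bloch's theorem.

\begin{proposition}\label{deg}
If $F\in S_{2k}$ satisfies \eqref{par} and \eqref{ell}, then $F$ vanishes along every non-constant entire curve $f:\C\to Y_K$.
\end{proposition}

\begin{proof}
Put $m=nk$. By Lemmas \ref{mon}, \ref{cusp} and \ref{elliptic}, $\Phi$ is entire and vanishes at all points with monodromy $\neq\pm1$. So if $\Phi$ has no zero in a disc $D(t_0,\rho)$, then $z$ is a single-valued holomorphic map from this disc to $\H^n$. The Schwarz lemma gives $|z_j'(t_0)|\leq(2/\rho)\im z_j(t_0)$, whence
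\begin{equation}\label{free}
|\Phi(t_0)|\leq A\,(2/\rho)^m.
\end{equation}

Suppose that $\Phi\not\equiv0$. Given $R>0$, let $t_0$ maximize $(R-|t|)^m|\Phi(t)|$ on $|t|\leq R$, and put $r=(R-|t_0|)/2$. Then $|\Phi|\leq2^m|\Phi(t_0)|$ on $D(t_0,r)$. By the Schwarz lemma again, a zero $t_1$ of $\Phi$ in this disc satisfies $|\Phi(t_0)|\leq2^m|\Phi(t_0)|\,|t_1-t_0|/r$. Hence \eqref{free} applies with $\rho=2^{-m}r$, and
$$\max_{|t|\leq R}\,(R-|t|)^m|\Phi(t)|=(2r)^m|\Phi(t_0)|\leq2^{m(m+2)}A.$$
This is absurd for large $R$. Thus $\Phi\equiv0$, and $F(z(t))\equiv0$ by Lemma \ref{leaf}.
\end{proof}

\subsection{Estimation of elliptic classes}
The dimension of $S_{2k}$ grows with $K$ like $d_K^{3/2}$, so a crude bound suffices. We get one from the correspondence between matrices and ideal classes \cite{LM}.

\begin{proposition}\label{classes}
The group $\Gamma$ has at most $7680^n\,d_K^{5/4}$ elliptic conjugacy classes.
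\end{proposition}

\begin{proof}
Two distinct elements of $\O$ differ by at least $1$ in some embedding. Cutting $(-2,2)^n$ into unit cubes, we see that there are at most $4^n$ elliptic traces.

Fix such a trace $s$. Let $\omega$ be a root of $x^2-sx+1$, and put $L=K(\omega)$ and $\lambda=\omega-\omega^{-1}$. The ideal $\lambda\O_L$ has norm $\Nm(4-s^2)\leq4^n$. The relative discriminant of $L/K$ divides $4-s^2$, so $|d_L|\leq4^nd_K^2$. By Minkowski's theorem each ideal class of $L$ contains an integral ideal of norm at most $|d_L|^{1/2}$. Since $\zeta(5/4)<5$, the class number of $L$ satisfies
$$h_L\leq|d_L|^{5/8}\,\zeta_L(5/4)\leq(2^nd_K)^{5/4}\,\zeta(5/4)^{2n}\leq60^n\,d_K^{5/4}.$$

Let $\gamma\in\Gamma$ have trace $s$. Letting $\omega$ act by $\gamma$ makes $K^2$ a line over $L$, and so identifies $\O^2$ with an $\O[\omega]$-submodule $I\subset L$. The module $I$ determines $\gamma$ up to conjugation in $GL_2(\O)$. After scaling, $J=I\O_L$ is one of $h_L$ fixed ideals. The identity
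$$\lambda x=\omega\Tr_{L/K}(x)-\Tr_{L/K}(\omega^{-1}x)$$
shows that $\lambda\O_L\subset\O[\omega]$, hence $\lambda J\subset I\subset J$. Since $I$ has two generators over $\O$, it is determined by two elements of $J/\lambda J$. This leaves at most $16^n$ choices of $I$ for each $J$.

Finally, $\O^\times\Gamma$ has index $[\O^\times:(\O^\times)^2]=2^n$ in $GL_2(\O)$, so a class under $GL_2(\O)$ splits into at most $2^n$ classes under $\Gamma$. The result follows, as $4\cdot60\cdot16\cdot2=7680$.
\end{proof}

\subsection{Existence of the cusp form}
In what follows $K$ is fixed and $k\to\infty$. Shimizu's dimension formula \cite{Shi} and Siegel's volume formula (see \cite[Ch.~II]{Fr} and \cite[Ch.~IV]{vdG}) give
\begin{equation}\label{dim}
\dim S_{2k}=2\zeta_K(2)\,(2\pi^2)^{-n}d_K^{3/2}\,k^n+o(k^n).
\end{equation}
Let $\kappa$ be the residue of $\zeta_K$ at $1$. By Dedekind's theorem, each ideal class contains $(\kappa/h+o(1))x$ integral ideals of norm at most $x$. By \cite[Th\'eor\`eme 1]{Lou} and the inequality $ex\leq e^x$,
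\begin{equation}\label{res}
\kappa\leq\Big(\frac{e\log d_K}{2(n-1)}\Big)^{n-1}\leq2^{n}d_K^{1/4}.
\end{equation}

\begin{proposition}\label{exist}
If $d_K\geq10^{26n}$ and $k$ is large, then some non-zero $F\in S_{2k}$ satisfies \eqref{par} and \eqref{ell}.
\end{proposition}

\begin{proof}
We count the conditions up to an error $o(k^n)$.

It suffices to impose \eqref{par} for $\xi$ modulo squares of units. The ideal $\xi M\mathfrak d$ is integral, lies in a fixed class and has norm at most $d_Kk^n$. Each such ideal comes from at most $2^n$ classes of elements $\xi$. So the $h$ cusps impose at most
$$2^n\kappa\,d_K\,k^n\leq4^n\,d_K^{5/4}\,k^n$$
conditions. (This is essentially the count behind the estimate of \cite{Tsu}.)

For an elliptic class of trace $s$ we have
$$1\leq\Nm(4-s^2)=\prod_j(2\sin\pi a_j)^2\leq\prod_j(2\pi a_j)^2.$$
The conditions \eqref{ell} are thus indexed by the lattice points of a simplex of volume
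$$\frac{(nk)^n}{n!\,a_1\cdots a_n}\leq(2\pi e)^n\,k^n.$$

Since $4+7680\cdot2\pi e<140000$, Proposition \ref{classes} shows that there are at most $140000^n\,d_K^{5/4}\,k^n$ conditions in all. The main term of \eqref{dim} exceeds $20^{-n}d_K^{3/2}\,k^n$. This is larger, because $d_K^{1/4}\geq10^{13n/2}>(20\cdot140000)^n$.
\end{proof}

The zero locus of a non-zero modular form is a proper algebraic subset of $Y_K$, so Propositions \ref{deg} and \ref{exist} prove Theorem A.

\section{Boundedness and the Second Main Theorem}
Let $X\to Y_K$ be a projective toroidal resolution of the cusps and elliptic points (\cite{Eh}, \cite{AMRT}, \cite{KKMS}). By construction, a neighbourhood of $E$ is covered by charts with coordinates $u_1,\dots,u_n$ of the following two kinds, where $(b_{lj})$ is a constant invertible matrix.
\begin{itemize}
\item Over a cusp, $z_j=\sum_lb_{lj}\log u_l$ and $E=\{u_1\cdots u_n=0\}$.
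\item Over an elliptic point, $w_j=\prod_lu_l^{b_{lj}}$ and $E$ is a union of coordinate hyperplanes. Any other hyperplane $u_l=0$ is the strict transform of some $w_j=0$, and then $b_{lj}$ is the only non-zero entry in row $l$.
\end{itemize}

The following is a version of the tangency formula of \cite{RT}.

\begin{lemma}\label{tensor}
The $\Gamma$-invariant tensor
$$\sigma=\frac{dz_1\cdots dz_n}{dz_1\wedge\dots\wedge dz_n}$$
extends to a holomorphic section of $\operatorname{Sym}^n\Omega^1_X(\log E)\otimes\O_X(-K_X-E)$.
\end{lemma}

\begin{proof}
Over a cusp put $\theta_j=dz_j$. Over an elliptic point put $\theta_j=u_l\,dw_j/w_j$ if some $u_l=0$ is the strict transform of $w_j=0$, and $\theta_j=dw_j/w_j$ otherwise. In both cases the $\theta_j$ are sections of $\Omega_X^1(\log E)$, and their exterior product generates $K_X+E$ since $\det(b_{lj})\neq0$. As $\theta_j$ is proportional to $dz_j$, we have $\sigma=\theta_1\cdots\theta_n/(\theta_1\wedge\dots\wedge\theta_n)$.
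\end{proof}

\begin{proof}[Proof of Theorem B]
Let $B$ be $C$ or $\C$, and view $P=f^{-1}(E)$ as a reduced divisor. By Lemma \ref{tensor}, $f^*\sigma$ is a holomorphic section of $n(K_B+P)-f^*(K_X+E)$. It is non-zero by Lemma \ref{leaf}. Taking degrees proves (1).

For (2), write $f^*\sigma=\varphi\,dt^n$. Then $\varphi$ is a meromorphic section of $-f^*(K_X+E)$, with poles only on $P$ and of order at most $n$. For a smooth metric on $K_X+E$, Jensen's formula gives
$$T_f(r,K_X+E)\leq nN_1(r,f^*E)+\int_0^{2\pi}\log\|\varphi(re^{i\vartheta})\|\,\frac{d\vartheta}{2\pi}+O(1).$$
Since $E$ has simple normal crossings, $\Omega^1_X(\log E)$ is Zariski locally generated by logarithmic differentials of rational functions. By compactness of $X$,
$$\|\varphi\|^{1/n}\leq\text{const}\cdot\sum_\nu|\psi_\nu'/\psi_\nu|,$$
where the finitely many $\psi_\nu\not\equiv0$ are pull-backs by $f$ of rational functions. In particular $T(r,\psi_\nu)=O(T_f(r))$. We conclude by the lemma on the logarithmic derivative, in the form given by \cite{GG} and Borel's growth lemma: for a non-zero meromorphic function $\psi$ and for $r$ outside a set of finite measure, the mean of $\log^+|\psi'/\psi|$ on $|t|=r$ is $O(\log^+T(r,\psi)+1)$.
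\end{proof}

\end{document}
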